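\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{main:LM}{Theorem~\ref{thrm:LM}}
\newtheorem*{main:general}{Theorem~\ref{thrm:general}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\F}{F}

\begin{document}

\title[The Lodha--Moore groups at infinity]{Small supports, and the homotopy at infinity of the Lodha--Moore groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zaremsky proved that the four Lodha--Moore groups have trivial homotopy groups at infinity. We give a short, direct proof, which pushes disks off compact sets in all dimensions at once. It needs no HNN decompositions, no cohomology and no separate treatment of the fundamental group at infinity. It applies to every type $\F_\infty$ group of homeomorphisms of a Hausdorff space that has infinite order elements of arbitrarily small support.
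\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

In \cite{LM16}, Lodha and Moore found finitely presented groups of piecewise projective homeomorphisms that are non-amenable and have no free subgroup of rank two. With the two intermediate groups added in \cite{Zar16}, they form a family of four, $G\subset {}_yG,\,G_y\subset {}_yG_y$, each containing Thompson's group $F$. Part of their interest comes from the properties that Geoghegan predicted for $F$ in 1979:
\begin{itemize}
 \item[(1)] type $\F_\infty$,
 \item[(2)] absence of free subgroups of rank two,
 \item[(3)] non-amenability,
 \item[(4)] triviality of the homotopy groups at infinity.
\end{itemize}
For $F$, see \cite{BG84} for (1) and (4), \cite{BS85} for (2), and the recent preprint \cite{OAI26} for (3). For the Lodha--Moore groups, the first three come from \cite{Lod20,LM16}. The last is the following theorem of Zaremsky \cite{Zar16}, of which we give a new proof.

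\begin{main:LM}
Each of $G$, ${}_yG$, $G_y$ and ${}_yG_y$ has trivial homotopy groups at infinity.
\end{main:LM}

The proof in \cite{Zar16} adapts the one given by Brown and Geoghegan for $F$. It expresses the four groups as ascending HNN extensions of one another, deduces from (2) that they are one-ended, and obtains simple connectivity at infinity from a theorem of Mihalik \cite{Mih85}. A Mayer--Vietoris induction resting on \cite{BG85} then shows that cohomology with group ring coefficients vanishes, and a Hurewicz theorem at infinity completes the argument. Kodama and Takano \cite{KT25} take the same route for the $n$-adic Lodha--Moore groups. (The decompositions are also used in \cite{Zar16} to compute Bieri--Neumann--Strebel invariants, which we do not discuss.)

We use none of these steps. The only substantial result we quote is (1), which is already needed to state the theorem. Beyond that, it is enough to know that the groups contain $F$ in the usual way, because of the following.

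\begin{main:general}
Let $H$ be a group of homeomorphisms of a non-empty Hausdorff space, such that every non-empty open set contains the support of an infinite order element of $H$. If $H$ is of type $\F_\infty$, then it has trivial homotopy groups at infinity.
\end{main:general}

The idea is a dimension count. Let $H$ act freely and cocompactly on a highly connected simplicial complex. We label the vertices equivariantly by infinite order elements, giving adjacent vertices labels with disjoint supports. The labels of a $j$-simplex generate a copy of $\Z^{j+1}$, so the simplex can be slid along a copy of $\R^{j+1}$. A compact set obstructs only a ball in this $\R^{j+1}$, and the complement of a ball is $(j-1)$-connected. This is exactly what is needed to slide the simplex off the compact set once its boundary has been slid off.

As far as we know Theorem~\ref{thrm:general} is new, but the ideas behind it have precedents. Brown and Meier \cite{BM00} derive connectivity at infinity of a group from that of the cell stabilizers of an action, and our free abelian groups play a role like that of their stabilizers. Products of subgroups with disjoint supports give homological vanishing theorems for Thompson-like groups in work of Bader, Furman and Sauer \cite{BFS14} and of Sauer and Thumann \cite{ST14}. The latter includes the vanishing of cohomology with group ring coefficients for a class of local similarity groups. Mihalik \cite{Mih26} approaches simple connectivity at infinity through a free abelian subgroup such that, for each relator, some basis element commutes with all its letters. Finally, choosing supports that stay disjoint under finitely many translations is a standard device; compare \cite[Lemma~2.9]{NP24}.

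\medskip

Section~\ref{sec:groups} defines the groups and records the two facts we need about them. Section~\ref{sec:flats} constructs the labels and the sliding maps, and Section~\ref{sec:infty} proves the theorems.

\section{The groups}\label{sec:groups}

All our actions are on the left. Let $x$ and $y$ be the homeomorphisms of the Cantor set $2^\N$ given, recursively in the case of $y$, by
\begin{align*}
 x(00\eta)&=0\eta, & x(01\eta)&=10\eta, & x(1\eta)&=11\eta,\\
 y(00\eta)&=0\,y(\eta), & y(01\eta)&=10\,y^{-1}(\eta), & y(1\eta)&=11\,y(\eta);
\end{align*}
see \cite{LM16}. For a finite binary word $s$, let $x_s$ send each $s\eta$ to $s\,x(\eta)$ and fix all other points, and define $y_s$ likewise. The $x_s$ generate $F$. Each \emph{Lodha--Moore group} is generated by $F$ and some of the $y_s$. For ${}_yG_y$ we take all of them. For $G_y$ we omit those with $s=0^k$ ($k\ge0$), for ${}_yG$ we omit those with $s=1^k$ ($k\ge0$), and for $G$ we omit both kinds.

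\begin{cit}\cite{Lod20}\label{cit:F_infty}
The Lodha--Moore groups are of type $\F_\infty$; that is, each has a classifying space with finitely many cells in every dimension.
\end{cit}

Lodha's proof is written for $G$ and carries over to the other three groups, as recorded in the introduction of \cite{LZ23}. The proof in \cite{Zar16} starts from the same input.

The \emph{support} of a homeomorphism is the set of points it moves. For a group $H$ of homeomorphisms of a non-empty Hausdorff space $\Omega$, consider the condition
\begin{itemize}
 \item[$(*)$] every non-empty open subset of $\Omega$ contains the support of an infinite order element of $H$.
\end{itemize}

\begin{observation}\label{obs:small}
The Lodha--Moore groups satisfy $(*)$.
\end{observation}

\begin{proof}
A non-empty open subset of $2^\N$ contains some set $s2^\N$, and hence the support of $x_s$. This element has infinite order, since $x_s^k(s100\cdots)=s1^{k+1}00\cdots$ for $k\ge0$.
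\end{proof}

\section{Labels and flats}\label{sec:flats}

Fix a group $H$ of type $\F_\infty$ satisfying $(*)$, and an integer $n\ge1$. Some $K(H,1)$ has finite $(2n+1)$-skeleton, and this skeleton, like any finite CW complex, is homotopy equivalent to a finite simplicial complex \cite[Theorem~2C.5]{Hat02}. Let $X$ be the universal cover of that simplicial complex.

Then $X$ is a locally finite, $2n$-connected simplicial complex on which $H$ acts freely, properly and cocompactly. Since the quotient is simplicial, adjacent vertices lie in different orbits, and simplices have trivial stabilizers. Give $X$ the $H$-invariant path metric $d$ in which simplices are regular with unit edges. Closed bounded sets are then compact. All simplices are understood to be closed.

\begin{lemma}[Labels]\label{lem:labels}
There are infinite order elements $z_v\in H$, one for each vertex $v$ of $X$, such that $z_{hv}=hz_vh^{-1}$ for all $h\in H$, and such that $z_v$ and $z_w$ have disjoint supports whenever $v$ and $w$ are adjacent.
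\end{lemma}

\begin{proof}
Let $v_1,\dots,v_m$ represent the orbits of vertices. Let $S$ be the set of $h\in H$ such that some $hv_j$ is adjacent to some $v_i$. This set is finite and closed under inverses. By $(*)$ the space $\Omega$ is infinite, so we can choose points $\omega_1,\dots,\omega_m$ one at a time so that $\omega_i\neq h\omega_j$ whenever $i\neq j$ and $h\in S$. As $\Omega$ is Hausdorff, there are open sets $U_i\ni\omega_i$ with $U_i\cap hU_j=\emptyset$ for all such $i,j,h$.

Choose $z_i\in H$ of infinite order with support in $U_i$, and put $z_{gv_i}=gz_ig^{-1}$ for $g\in H$. This element has support in $gU_i$. If $gv_i$ and $g'v_j$ are adjacent, then $i\neq j$ and $g^{-1}g'\in S$, so $gU_i\cap g'U_j=\emptyset$.
\end{proof}

From now on $\sigma$ and $\tau$ denote simplices of $X$ of dimension at most $n$. Let $\R^\sigma$ be the Euclidean space with the vertices of $\sigma$ as an orthonormal basis, and let $\Z^\sigma$ be its integer lattice. Thus $\R^\tau\subseteq\R^\sigma$ when $\tau$ is a face of $\sigma$, and each $h\in H$ induces an isometry $u\mapsto hu$ from $\R^\sigma$ to $\R^{h\sigma}$. For $a=\sum a_v v\in\Z^\sigma$, write $z^a=\prod z_v^{a_v}$. The factors have disjoint supports and the $z_v$ have infinite order, so $a\mapsto z^a$ is an injective homomorphism $\Z^\sigma\to H$. Also $z^{ha}=hz^ah^{-1}$.

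We now interpolate between the translates $z^a\sigma$. One should think of $\Phi_\sigma(p,u)$ below as ``$z^up$'' for a real exponent $u$.

\begin{lemma}[Flats]\label{lem:flats}
There are continuous maps $\Phi_\sigma\colon\sigma\times\R^\sigma\to X$ such that
\begin{itemize}
 \item[(a)] $\Phi_\sigma(p,0)=p$,
 \item[(b)] $\Phi_\sigma(p,u+a)=z^a\Phi_\sigma(p,u)$ for all $a\in\Z^\sigma$,
 \item[(c)] $\Phi_\sigma$ extends $\Phi_\tau$ for every face $\tau$ of $\sigma$,
 \item[(d)] $\Phi_{h\sigma}(hp,hu)=h\Phi_\sigma(p,u)$ for all $h\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on $\dim\sigma$. It suffices to arrange (a), (b) and (c) for one $\sigma$ in each orbit. Formula (d) then defines the maps on the rest of the orbit, and these inherit (a), (b) and (c).

Give $\sigma\times\R^\sigma$ the product cell structure, with $\R^\sigma$ tiled by unit cubes. On $\sigma\times\Z^\sigma$ we must put $\Phi_\sigma(p,a)=z^ap$. For each proper face $\tau$, on $P_\tau=\tau\times(\R^\tau+\Z^\sigma)$ we must put
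\[
\Phi_\sigma(p,u+a)=z^a\Phi_\tau(p,u)\qquad(u\in\R^\tau,\ a\in\Z^\sigma),
\]
which is well defined by (b) for $\tau$. These formulas are consistent. The two on $P_\tau$ and $P_{\tau'}$ agree on $P_\tau\cap P_{\tau'}=P_{\tau\cap\tau'}$ by (c), and the one on $P_\tau$ gives $z^ap$ on $\tau\times\Z^\sigma$ by (a).

So far $\Phi_\sigma$ is defined, and satisfies (b), on a $\Z^\sigma$-invariant subcomplex. The group $\Z^\sigma$ permutes the remaining cells freely, and they have dimension at most $2n+1$. Since $X$ is $2n$-connected, we can extend over one cell of each orbit, in order of dimension, and over its translates by (b).
\end{proof}

\begin{lemma}[Bounded obstacles]\label{lem:balls}
For every compact $C\subseteq X$ there are a compact set $C'\supseteq C$ and sets $B_\sigma\subseteq\R^\sigma$, each a closed ball or empty, such that for all $\sigma$
\[
\Phi_\sigma^{-1}(C)\ \subseteq\ \sigma\times B_\sigma\ \subseteq\ \Phi_\sigma^{-1}(C').
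\]
\end{lemma}

\begin{proof}
Each $\Phi_\sigma$ is proper. Indeed, by (b) it maps $\sigma\times(a+[0,1]^\sigma)$ to $z^aQ$ for one compact set $Q$, and only finitely many of the $z^aQ$ meet a given compact set.

Let $\rho$ bound the diameter of $C$. We claim there are $\rho'$ and $\rho''$ such that, for all $\sigma$ and all $(p,u),(q,w)\in\sigma\times\R^\sigma$,
\[
d\bigl(\Phi_\sigma(p,u),\Phi_\sigma(q,w)\bigr)\le\rho
\ \Longrightarrow\ |u-w|\le\rho'
\ \Longrightarrow\ d\bigl(\Phi_\sigma(p,u),\Phi_\sigma(q,w)\bigr)\le\rho''.
\]
By (d) and (b) we may assume that $\sigma$ is one of finitely many orbit representatives and that $u\in[0,1]^\sigma$. Then $\rho'$ exists by properness, and $\rho''$ by compactness.

Let $C'$ be the closed $\rho''$-neighborhood of $C$. If $\Phi_\sigma^{-1}(C)$ is empty, take $B_\sigma=\emptyset$. Otherwise pick $(p,u)\in\Phi_\sigma^{-1}(C)$, and take $B_\sigma$ to be the closed ball of radius $\rho'$ about $u$. The two implications give the two inclusions.
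\end{proof}

\section{Trivial homotopy at infinity}\label{sec:infty}

\begin{definition}\label{def:infty}
Let a group act freely and cocompactly on an $(n-1)$-connected CW complex $Y$, permuting the cells freely. The group is \emph{$(n-1)$-connected at infinity} if every compact $C\subseteq Y$ lies in a compact $D\subseteq Y$ such that, for $0\le k<n$, every map $S^k\to Y\setminus D$ is null-homotopic in $Y\setminus C$. A group of type $\F_\infty$ has \emph{trivial homotopy groups at infinity} if this holds for every $n$.
\end{definition}

It is standard that the choice of $Y$ does not matter; see \cite[Sections~17.1 and~17.2]{Geo08} or \cite{BM00}. We use the complex $X$ of Section~\ref{sec:flats}, and keep the notation of that section. The next proposition slides the skeleta of $X$ off a compact set, moving only finitely many simplices.

\begin{proposition}\label{prop:slide}
Let $0\le j\le n$ and let $C\subseteq X$ be compact. There are continuous maps $\delta_\sigma\colon\sigma\to\R^\sigma$, for $\dim\sigma\le j$, such that $\delta_\sigma$ extends $\delta_\tau$ for every face $\tau$ of $\sigma$, all but finitely many $\delta_\sigma$ are zero, and
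\[
\Phi_\sigma(p,\delta_\sigma(p))\notin C\qquad\text{for all }p\in\sigma.
\]
\end{proposition}

\begin{proof}
We induct on $j$, for all $C$ at once. For $j=0$, put $\delta_v(v)=0$ if $v\notin C$. For each of the finitely many vertices $v\in C$, take $\delta_v(v)$ to be some $a\in\Z^v$ with $z^av\notin C$.

Now let $j\ge1$. Take $C'$ and the $B_\sigma$ from Lemma~\ref{lem:balls}, and apply the induction hypothesis to $C'$. Let $\sigma$ be a $j$-simplex. The maps on its proper faces combine to a map $\partial\sigma\to\R^\sigma$, which misses $B_\sigma$ because $\Phi_\sigma(\sigma\times B_\sigma)\subseteq C'$. Here $\partial\sigma$ is a $(j-1)$-sphere, while $\R^\sigma\setminus B_\sigma$ is either $\R^{j+1}$ or homotopy equivalent to $S^j$. So the map extends to
\[
\delta_\sigma\colon\sigma\to\R^\sigma\setminus B_\sigma.
\]
When the map on $\partial\sigma$ is zero, we extend it by zero. Since $X$ is locally finite, this covers all but finitely many $\sigma$. Finally $\Phi_\sigma(p,\delta_\sigma(p))\notin C$, because $\Phi_\sigma^{-1}(C)\subseteq\sigma\times B_\sigma$.
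\end{proof}

\begin{theorem}\label{thrm:general}
Let $H$ be a group of homeomorphisms of a non-empty Hausdorff space, satisfying $(*)$. If $H$ is of type $\F_\infty$, then it has trivial homotopy groups at infinity.
\end{theorem}

\begin{proof}
Fix $n\ge1$ and a compact set $C\subseteq X$, and apply Proposition~\ref{prop:slide} with $j=n$. By (c), the formula $r(p)=\Phi_\sigma(p,\delta_\sigma(p))$ for $p\in\sigma$ defines a continuous map
\[
r\colon X^{(n)}\to X\setminus C.
\]
By (a), there is a compact set $E\supseteq C$ such that $r$ is the identity on $X^{(n)}\setminus E$. Let $D$ be the union of the finitely many simplices of $X$ that meet $E$.

Let $f\colon S^k\to X\setminus D$ with $k<n$. The image of $f$ lies in the subcomplex formed by the simplices that miss $E$. After a cellular approximation inside this subcomplex, which avoids $C$, we may assume that $f$ maps into $X^{(n)}\setminus E$. Then $r\circ f=f$. Since $X^{(n)}$ is $(n-1)$-connected, $f$ extends to a map $\bar f$ from the $(k+1)$-disk to $X^{(n)}$. Now $r\circ\bar f$ is an extension of $f$ with image in $X\setminus C$.
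\end{proof}

Combining this with Citation~\ref{cit:F_infty} and Observation~\ref{obs:small} gives Zaremsky's theorem.

\begin{theorem}\label{thrm:LM}
Each of $G$, ${}_yG$, $G_y$ and ${}_yG_y$ has trivial homotopy groups at infinity. \qed
\end{theorem}

\begin{remark}
The formula for $y$ played no part in the argument. Theorem~\ref{thrm:general} applies to every type $\F_\infty$ group of homeomorphisms of the Cantor set, the interval or the circle that contains the standard copy of $F$. This includes Thompson's groups $F$, $T$ and $V$, and the simple group $S$ shown to be of type $\F_\infty$ in \cite{LZ23}.
\end{remark}

\end{document}
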